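\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\cU{\mathcal{U}}
\newcommand\cY{\mathcal{Y}}
\newcommand\fe{\mathfrak{e}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Siegel modular forms and special cubic fourfolds]{Siegel modular forms and special cubic fourfolds of higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the degrees of the loci of cubic fourfolds with $r$ extra Hodge classes, for $1\le r\le 20$. Their generating series is a Siegel modular form if and only if $r\le6$. In this range we express it in terms of theta series and Eisenstein series.
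\end{abstract}

\maketitle

\section{Introduction}

Quartic surfaces of Picard rank at least two sweep out countably many hypersurfaces in $\PP^{34}$. Maulik and Pandharipande \cite{MP} found the degrees of these hypersurfaces among the Fourier coefficients of a modular form. For cubic fourfolds the same role is played by Hassett's special divisors \cite{Ha} in the space $\PP^{55}$ of cubic forms. Li and Zhang \cite{LZ} proved that the generating series of their degrees is an explicit modular form of weight $11$ and level $3$.

More generally, the cubics with $r$ independent primitive Hodge classes form subvarieties of codimension $r$, for each $r\le20$. Let $\Lambda_0$ be the primitive cohomology lattice and $\Gamma$ the monodromy group. We call a sublattice $N\subset\Lambda_0^\vee$ \emph{special} if it is saturated and positive definite. An \emph{ADE cubic} is a cubic with at worst simple singularities. Let $C_N\subset\PP^{55}$ be the closure of the set of ADE cubics having a period orthogonal to $N$. It is empty or irreducible of codimension $\rk N$. Let $W_N$ be the Weyl group of the vectors of norm $2$ in $N$, and put
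\begin{equation}\label{eq:Theta}
\Theta_r(\tau)=\sum_{N}(-2)^{r-\rk N}\,\frac{\deg C_N}{|W_N|}\sum_{v}q^{T(v)}\,\fe_v .
\end{equation}
Here $N$ runs over the $\Gamma$-orbits of special lattices, and $v$ runs over the $r$-tuples in $N$ that span $N_\QQ$. The matrix $T(v)$ is half the Gram matrix of $v$, $q^T=e^{2\pi i\operatorname{tr}(T\tau)}$, and $\fe_v$ is the basis vector of $\CC[(\Lambda_0^\vee/\Lambda_0)^r]$ given by the class of $v$. The series $\Theta_1$ is the vector-valued form of \cite{LZ}. We prove the following.

\begin{theorem}\label{thm:main}
{\upshape(a)} For $r\le6$, the series $\Theta_r$ is a Siegel modular form of genus $r$, weight $11$ and level $3$, given by
\[
\Theta_r=(-2)^r\sum_{i=1}^{11}t_i\,\vartheta_i,\qquad
\vartheta_i=\frac{\sum_N|\mu_i(N)|\vol(N)\,\cE_N}{\sum_N|\mu_i(N)|\vol(N)} .
\]
Here $\cE_N$ is the product of the theta series of $N\cap\Lambda_0$ and the Siegel Eisenstein series of $N^\perp$. The finite sums run over the flats of the arrangement $\cA_i$ of \S2.3, and $\mu_i$ is its M\"obius function. The $t_i$ are the unique rational numbers with $\sum t_if(p_i)=f(\frac16,\dots,\frac16)$ for all symmetric sextic forms $f$, where $p_1,\dots,p_{11}$ are listed in Table~\ref{tab}. In low genus,
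\[
\Theta_1=-2\,\cE_{E_6^2},\qquad
\Theta_2=\tfrac16\bigl(121\,\cE_{A_{11}}-97\,\cE_{E_6^2}\bigr).
\]

{\upshape(b)} For $7\le r\le20$, the series $\Theta_r$ is not modular. More precisely, no holomorphic Siegel modular form, of any weight and for any congruence subgroup, has the same coefficients as the $\fe_0$-component of $\Theta_r$ at all positive definite $T$.
\end{theorem}

Part (a) determines $\deg C_N$ for every $N$ of rank at most six, by induction on the discriminant. Part (b) shows that no other choice of weight, level or singular coefficients restores modularity. We do not compute the individual degrees for $r\ge7$.

Kudla and Millson \cite{KM} attach a Siegel modular form to any complete family. Kudla \cite[\S3.2]{Ku14} raised the problem of computing these forms for families from classical geometry, in the setting of K3 surfaces. Bare modularity for $r\le6$ can be deduced from \cite{KM} by checking that a general $\PP^6$ contains only ADE cubics. The new content of Theorem~\ref{thm:main} is the formula and the sharpness of the bound.

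For (a), we view the degree as one value of an equivariant class, which is a symmetric polynomial in six variables. We compute eleven other values by the Siegel--Weil formula and interpolate. This is in the spirit of Rim\'anyi's restriction method \cite{Ri}. The weights $|\mu_i|$ are suggested by Looijenga's compactifications of arrangement complements \cite{Lo03}; see also \cite{WW}. Part (b) builds on the known fact that degenerations spoil modularity in genus one \cite{Gr,BZ,EGT,Ga}, and on a simple case of the equidistribution of Hodge loci \cite{Ta}.

\subsection*{Outline of paper}
Section 2 relates the degrees to special cycles and describes eleven families of singular cubics. Section 3 constructs the forms $\vartheta_i$, proves the formula and gives examples. Section 4 completes the proof by treating $r\ge7$.

\section{Special cubic fourfolds and special cycles}

Chow groups are taken with rational coefficients. The norm of $v$ is $(v,v)$, and a root is a vector of norm $2$ in $\Lambda_0$.

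\subsection{Period domain}
We have $\Lambda_0\cong A_2\oplus U^{\oplus2}\oplus E_8^{\oplus2}$. Let $\cD$ be its period domain, $\lambda$ the class of the Hodge bundle, and $\Omega$ its Chern form. For special $N$ put $\cD_N=\cD\cap N^\perp$. Let $D_2\subset\Gamma\backslash\cD$ be the image of the hyperplanes orthogonal to the vectors of norm $\frac23$ in $\Lambda_0^\vee$. Let $\cU\subset\PP^{55}$ be the set of ADE cubics and $\cM=\cU/SL_6$.

By Voisin, Laza and Looijenga \cite{Vo,La,Lo09}, the period map is an isomorphism of $\cM$ onto the complement of $D_2$. A cubic is singular exactly when its period is orthogonal to a root.

\begin{lemma}\label{lem:local}
Let $X\in\cU$ have period $\omega$, and let $W$ be the Weyl group of the roots in $\omega^\perp$. The irreducible components of this root system are the systems of vanishing cycles of the singular points of $X$. Near $X$, the period map lifts to a submersion $\cU\to\cD/W$.
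\end{lemma}

\begin{proof}
Let $S$ be a small slice to the orbit of $X$, and let $G$ be the local monodromy group of the complement of the discriminant in $S$. It is generated by reflections, and $G\subset W'\subset W$, where $W'$ is the product of the Weyl groups of the singular points.

The period map lifts to a quasi-finite map $S\to\cD/G$ of smooth $20$-folds. This map is unramified at smooth cubics, by local Torelli. It is unramified at general nodal cubics, because the square of the period of the vanishing cycle is a local equation of the discriminant. So it is \'etale. A general point near $\omega$ of any mirror through $\omega$ is therefore the period of a nodal cubic in $S$, and the corresponding reflection lies in $G$. Hence $G=W'=W$.
\end{proof}

\subsection{The degree of special cycles}
Let $T$ be a positive semidefinite $r\times r$ matrix and $\gamma\in(\Lambda_0^\vee/\Lambda_0)^r$. The special cycle $Z(T,\gamma)$ on $\Gamma\backslash\cD$ is the rational cycle whose pull-back to $\cD$ is $\sum_v\cD\cap v^\perp$. The sum is over the tuples $v$ of class $\gamma$ with $T(v)=T$ and positive definite span. Put
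\[
z(T,\gamma)=[Z(T,\gamma)]\,(-\lambda)^{r-\rk T}.
\]

The pull-back of the image of $\cD_N$ under $\cD\to\cD/W_N$ is $|W_N|\,\cD_N$. So by Lemma~\ref{lem:local}, $Z(T,\gamma)$ pulls back to $\sum_Nn_N|W_N|^{-1}C_N$ on $\cU$, where $n_N$ counts the tuples $v$ as above that span $N_\QQ$.

The space $\cM$ is the coarse space of the quotient by $GL_6$ of an open set of cubic forms. Let $E$ be the rank six bundle of linear forms on this stack, so that the cubic is a section of $\operatorname{Sym}^3E$. Let $\xi=(\xi_1,\dots,\xi_6)$ be its Chern roots. On $\cU$ each $\xi_j$ becomes $h/3$, where $h$ is the hyperplane class. Also $\lambda$ becomes $2h$ by \cite[\S3.3]{LZ}. Hence $\lambda=\sum\xi_j$.

The equivariant class of the cone over $C_N$ is a symmetric form $P_N(\xi)$ of degree $\rk N$, and $\deg C_N=P_N(\frac13,\dots,\frac13)$. Set
\[
P_{T,\gamma}=\Bigl(-\sum_j\xi_j\Bigr)^{r-\rk T}\sum_Nn_N|W_N|^{-1}P_N .
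\]
This is a symmetric form of degree $r$. It represents $z(T,\gamma)$ on $\cM$, and
\begin{equation}\label{eq:diag}
\Theta_r=2^r\sum_{T,\gamma}P_{T,\gamma}(\tfrac16,\dots,\tfrac16)\,q^T\fe_\gamma .
\end{equation}

\subsection{Eleven families}
Table~\ref{tab} lists cubic forms $F_i$. The coordinates are $(x_0,x_1,z,y_0,y_1,y_2)$ for $i\le8$, and $(u,w,y_1,y_2,y_3,y_4)$ for $i\ge9$. The vector $p_i$ is the unique system of weights with sum $1$ for which every monomial of $F_i$ has weight $0$.

\begin{table}[ht]
\small
\[
\begin{array}{r|l|l|l}
i&R_i&F_i&p_i\\\hline
1&A_2^4&z^3+x_0(y_0^2-y_1^2)+x_1(y_1^2-y_2^2)&(2,2,0,-1,-1,-1)\\
2&A_5A_2^2&z^3+x_0y_0y_1+x_1y_2(y_0+y_1)+x_0zy_2&(2,3,0,-1,-1,-2)\\
3&E_6A_2^2&z^3+x_0y_0y_1+x_1y_2(y_0+y_1)+x_0^2y_2&(2,5,0,-1,-1,-4)\\
4&A_5^2&z^3+x_0y_0^2+x_1y_1y_2+x_0z(y_1+y_2)&(2,4,0,-1,-2,-2)\\
5&E_6A_5&z^3+x_0y_0^2+x_1y_1y_2+x_0zy_1+x_0^2y_2&(2,6,0,-1,-2,-4)\\
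6&E_6^2&z^3+x_0y_0^2+x_1y_1y_2+x_0^2(y_1+y_2)&(2,8,0,-1,-4,-4)\\
7&A_8A_2&z^3+x_0y_0y_1+x_1(y_0y_2-y_1^2)+x_0zy_2&(3,4,0,-1,-2,-3)\\
8&A_{11}&z^3+x_0y_0^2+x_1(y_0y_2-y_1^2)+x_0zy_2&(4,6,0,-2,-3,-4)\\\hline
9&D_4^2&uw^2+y_1^2y_4+y_2^3+y_3^3+uy_4^2&(4,-2,1,0,0,-2)\\
10&D_5^2&uw^2+y_1^2y_4+y_2^2y_3+y_1y_3^2+uy_4^2&\frac13(16,-8,4,1,-2,-8)\\
11&A_9&uw^2+y_1y_2y_4+y_1y_3^2+y_2^2y_3+uy_3y_4&\frac13(14,-7,8,2,-4,-10)
\end{array}
\]
\caption{The eleven families}\label{tab}
\end{table}

\begin{lemma}\label{lem:sing}
{\upshape(a)} Let $z^3+x_0Q_0+x_1Q_1$ be an ADE cubic. Its singular points on the plane $P=\{x_0=x_1=z=0\}$ have type $R_i$ for some $i\le8$. The pencil of conics $\langle Q_0|_P,Q_1|_P\rangle$ is then equivalent to that of $F_i$.

{\upshape(b)} Let $uw^2+S(y)+uQ(y)+u^2L(y)+cu^3$ be an ADE cubic. Let $p$ be a singular point of the surface $S=0$ which has corank two or type $A_k$ with $k\ge4$. If $Q(p)\ne0$, there are two singular points over $p$ in $\{u=0\}$, both of the type of $p$. If $Q(p)=0$, then $p$ has type $A_4$ or $A_5$, and $dQ$ is nonzero on the kernel of the Hessian at $p$. There is then one singular point over $p$, of type $A_9$ or $A_{11}$ respectively.
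\end{lemma}

\begin{proof}
We use the standard test: a germ in five variables is not simple if all its terms have weight at least $1$ for some positive weights with sum $2$. Variables split off as squares get weight $\frac12$.

(a) The singular points on $P$ are the base points of the pencil, so the base scheme is finite. If both conics were singular at a base point, the test would apply with weight $\frac14$ along $P$ and weight $\frac12$ on $x_0,x_1,z$. So the base scheme is curvilinear of length four. There are five orbits of such pencils, one for each partition of $4$, and they are those in the table.

At a base point of multiplicity $k$, arrange that $Q_1|_P$ is smooth there. The germ is then stably equivalent to
\begin{equation}\label{eq:germ}
z^3+x_0(t^k+bz+cx_0+\cdots),
\end{equation}
where the omitted terms have order at least two and lie in the ideal $(z,x_0)$. This is $A_{3k-1}$ if $k=1$ or $b\ne0$. If $b=0$ and $k=2$, it is $E_6$ for $c\ne0$ and has corank three for $c=0$. If $b=0$ and $k\ge3$, the test applies with weights $\frac13,\frac16,\frac12$ on $z,t,x_0$. This leaves the eight listed types.

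(b) If $Q(p)\ne0$, then $w^2+Q+\cdots$ is a local coordinate at each of the two points, which proves the first claim. Let $Q(p)=0$. If $p$ has corank two, the test applies with weight $\frac13$ on the kernel and weights $\frac23,\frac16$ on $u,w$. So $p$ has type $A_k$, and $k\le5$ by \cite{BW}. The germ is stably equivalent to $t^{k+1}+u(w^2+bt+\cdots)$. This is $A_{2k+1}$ if $b\ne0$. If $b=0$, the test applies with weights $\frac14,\frac14,\frac12$ on $t,w,u$.
\end{proof}

Let $X_i$ be the cubic $F_i+ax_0^3+a'x_1^3$ for $i\le8$, and $F_i+au^3$ for $i\ge9$, with $a,a'$ general. Bertini's theorem and the local equations above show that $X_i$ is an ADE cubic. (The cubic $X_{11}$ has an additional $D_4$ point.) Its \emph{marked} singular points are those on $P$, respectively those over $p=(0:0:0:1)$. Their vanishing cycles form a root system of type $R_i$, which we also denote by $R_i$.

For $i\ge9$ the cubic has the involution $\iota\colon w\mapsto-w$. Cubics with such an involution form a family of dimension $14$. The $\iota$-invariant part of $\Lambda_0$ is $E_6(2)$. It consists of Hodge classes, and is rationally spanned by the primitive parts of classes of planes \cite{LPZ}.

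Let $M_i$ be the special lattice spanned by $R_i$ if $i\le8$, and by $R_i$ and $E_6(2)$ if $i\ge9$. Let $\cA_i$ be the arrangement in $\cD_{M_i}$ cut out by the roots that are neither in $M_i$ nor orthogonal to $R_i$. A \emph{flat} is a nonempty intersection of its hyperplanes, and $\cD_{M_i}$ itself counts as a flat. Each flat is $\cD_N$ for a special lattice $N$.

Fix a neat arithmetic subgroup $\Gamma_i$ of the pointwise stabilizer of $M_i$ in $\Gamma$. There are finitely many $\Gamma_i$-orbits of flats. Let $Y_N$ be the quotient of a flat $\cD_N$ by its stabilizer, and put $Y_i=Y_{M_i}$.

\begin{proposition}\label{prop:fam}
{\upshape(a)} The image of $Y_i$ is disjoint from $D_2$. Every flat $\cD_N$ has dimension at least $8$, and $N^\perp\cap\Lambda_0$ splits off a hyperbolic plane.

{\upshape(b)} For every symmetric form $f$, the class $f(\xi)-f(p_i)\lambda^{\deg f}$ vanishes on the complement of $\cA_i$ in $Y_i$.
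\end{proposition}

\begin{proof}
\emph{Step 1: proper families.} Let $\cY$ be the stack of ADE cubics together with a $\PP^3$ that cuts out a triple plane. An ADE cubic contains no $\PP^3$, so $\cY$ is proper over $\cM$. It is irreducible of dimension $37-25=12$, since the equations form a space of dimension $37$ and the flag has a stabilizer of dimension $25$.

The general member has four cusps on the plane. They span the plane, and the kernels of their Hessians determine the $\PP^3$. So the image of $\cY$ in $\cM$ has dimension $12=20-\rk R_1$, and it is the locus defined by $M_1$. In particular $M_1$ is the full Hodge lattice of a very general member. It therefore contains the primitive part of the class of the plane, a vector of norm $\frac83$. For $i\le8$, the cubic $X_i$ belongs to $\cY$. So we may assume that $R_1\subset R_i$ and that every component of $R_i$ meets $R_1$.

For $i\ge9$, consider the triples (cubic, $\iota$, $p$) in which $p$ has type $D_4$, type $D_5$, or type $A_4$ with $Q(p)=0$, respectively. Let $\cY$ be the closure of the component containing $X_i$. It is finite over $\cM$, and by \cite{BW} its dimension is $10$, $9$, $9$ respectively.

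The rank of $M_i$ is $6$ plus the rank of the $\iota$-anti-invariant part of $R_i$. For $i=9,10$ the involution exchanges the two components, so $\rk M_i=10,11$. An involution of $A_{2k-1}$ that fixes no root is either $-1$ or a product of $k$ disjoint transpositions. As $E_6(2)$ has no roots, we get $\rk M_{11}\ge11$. Comparing dimensions, we find that $\rk M_{11}=11$ and that in all three cases the image of $\cY$ is the locus defined by $M_i$.

\emph{Step 2: the divisor $D_2$.} Let $M_0$ be $A_2^4$ for $i\le8$ and $E_6(2)$ for $i\ge9$. Then $M_0\otimes\QQ$ contains a vector $\kappa\in\Lambda_0^\vee\setminus\Lambda_0$, coming from a plane. The dual lattice $M_0^\vee$ has minimal norm $\frac23$.

Suppose that $v\in\Lambda_0^\vee$ has norm $\frac23$ and is orthogonal to some $\omega\in\cD_{M_i}$. Since $(v,\kappa)\notin\ZZ$, the projection of $v$ to $M_0^\vee$ is nonzero. The real vectors orthogonal to $\omega$ form a positive definite space, so $v$ equals its projection. Then all of $\cD_{M_i}$ maps to $D_2$, contradicting the existence of $X_i$.

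\emph{Step 3: the flats.} For $\omega\in\cD_{M_i}$, let $R(\omega)$ be the union of the components of the root system of $\omega^\perp$ that meet $R_i$. By Steps 1 and 2, $\omega$ is the period of a member of $\cY$ obtained by specializing general members. By Lemma~\ref{lem:local}, $R(\omega)$ is the root system of its marked singular points. By Lemma~\ref{lem:sing} and \cite{BW}, its type is
\begin{itemize}
\item one of $R_1,\dots,R_8$ if $i\le8$;
\item $D_4^2$, $D_5^2$ or $E_6^2$ if $i=9,10$;
\item $A_9$ or $A_{11}$ if $i=11$.
\end{itemize}
Away from $\cA_i$ we have $R(\omega)=R_i$.

If $\omega$ is very general in a flat $\cD_N$, then $N$ is spanned by $M_i$ and $R(\omega)$. Hence $\rk N\le12$. For $i=11$ this uses that $\iota$ is not $-1$ on $A_9$, so that its anti-invariant rank on $A_{11}$ is $6$.

Moreover $R(\omega)$ has corank at most $2$ in $N$, and its discriminant group has at most $4$ generators. So the discriminant group of $N^\perp\cap\Lambda_0$ has at most $7$ generators, while the rank of this lattice is at least $10$. It splits off $U$ by \cite[Corollary 1.13.5]{Ni}. This proves (a).

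\emph{Step 4: the Chern roots.} By Step 3, the complement of $\cA_i$ in $Y_i$ has a proper surjective cover carrying a family of members of $\cY$ whose marked points are everywhere of type $R_i$. Pull-back to such a cover is injective on rational Chow groups.

We claim that, after a further finite cover, $E$ has a filtration by subbundles with the following property. There is one line bundle quotient for each coordinate, and the coefficient of each monomial of $F_i$ is a nowhere vanishing section of the corresponding product of these line bundles.

For $i\le8$, the flag gives a filtration with quotients $\langle x_0,x_1\rangle$, $\langle z\rangle$ and $\langle y_0,y_1,y_2\rangle$. The coefficient of $z^3$ is nowhere zero. The pencil of conics stays in one orbit, so it reduces the structure group $GL_2\times GL_3$ of the outer quotients to its stabilizer. For each of the five pencils, the identity component of the stabilizer is an extension of the diagonal torus preserving the normal form by a unipotent group. This accounts for the monomials $x_jy_ky_l$. The remaining ones are the coefficients $b$ or $c$ of \eqref{eq:germ} at the multiple base points. They are nowhere zero because the singularity type is constant.

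For $i\ge9$, the involution splits off $\langle w\rangle$, and the term $uw^2$ defines $\langle u\rangle$. The filtration of $\langle y_1,\dots,y_4\rangle$ is given by $p$, by its tangent cone $y_1^2$ or $y_1y_2$, and, for $i=9,10$, by the binary cubic on the kernel of the Hessian. The three monomials of $S$ have nonzero coefficients because the type of $p$ is constant \cite{BW}. The last monomial is $Q(p)$ for $i=9,10$, and is the derivative of $Q$ along the kernel for $i=11$. It is nowhere zero by Lemma~\ref{lem:sing}.

The claim says that every monomial of $F_i$ has weight $0$ with respect to $\xi$. Together with $\sum\xi_j=\lambda$, this gives $\xi=\lambda p_i$, which proves (b).
\end{proof}

\section{Siegel modular forms associated to signature $(20,2)$ lattices}

Throughout this section $r\le6$.

\subsection{Construction of modular forms}
Let $\cD_N$ be a flat of $\cA_i$, of dimension $n\ge8$. Put $N_0=N\cap\Lambda_0$ and $L=N^\perp\cap\Lambda_0$. Let $\theta_{N_0}$ be the vector-valued theta series of $N_0$ in genus $r$. Let $E_L$ be the vector-valued Siegel Eisenstein series of $L$ of genus $r$ and weight $1+n/2$, evaluated at the Siegel--Weil point and normalized to have constant term $\fe_0$.

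We define the $\gamma$-component of $\cE_N$ as the sum of the components of $\theta_{N_0}\otimes E_L$ over $(\gamma+\Lambda_0^r)/(N_0\oplus L)^r$. Then $\cE_N$ has weight $11$ and transforms under the Weil representation of $\Lambda_0$, which has level $3$. We write $\cE_{E_6^2}$ and $\cE_{A_{11}}$ for $\cE_{M_6}$ and $\cE_{M_8}$.

For a cycle of dimension $d\ge2$ on $Y_N$, let $\deg$ denote the integral of $\Omega^d$. This is the $\lambda$-degree of its closure in the Baily--Borel compactification. The boundary there has dimension at most one, so $\deg$ depends only on the class of the cycle in the Chow group of $Y_N$. Put $\vol(N)=\deg Y_N$. These volumes are given by Siegel's mass formula; see \cite{GHS}.

We use two known results. First, the generating series of special cycles of $\Lambda_0$ restricts on $Y_N$ to the product of $\theta_{N_0}$ and the generating series of $L$ \cite[Proposition 3.1]{YZZ}. Second, if $r<n-1$, the generating series of $L$ has degree $(-1)^r\vol(N)E_L$ \cite[Theorem 4.1]{Ku04}. The latter is stated for the adelic Shimura variety, which is connected here because $L$ splits off $U$. Thus $\cE_N$ is holomorphic and
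\begin{equation}\label{eq:SW}
\sum_{T,\gamma}\deg\bigl(z(T,\gamma)|_{Y_N}\bigr)\,q^T\fe_\gamma=(-1)^r\vol(N)\,\cE_N .
\end{equation}

Let $\mu_i(N)$ be the M\"obius function, between $\cD_{M_i}$ and $\cD_N$, of the finite geometric lattice of flats containing $\cD_N$. Its sign is $(-1)^{\codim\cD_N}$, with the codimension taken in $\cD_{M_i}$. Define $\vartheta_i$ as in Theorem~\ref{thm:main}, summing over the $\Gamma_i$-orbits of flats. The denominator is a sum of positive terms.

\begin{proposition}\label{prop:eval}
We have $\vartheta_i=(-1)^r\sum_{T,\gamma}P_{T,\gamma}(p_i)\,q^T\fe_\gamma$.
\end{proposition}

\begin{proof}
For $\alpha\in CH^r(Y_i)$ put $\ell(\alpha)=\sum_N|\mu_i(N)|\deg(\alpha|_{Y_N})$. We show that $\ell$ kills the classes supported on $\cA_i$. Let $c$ be the largest codimension of a flat, and set
\[
\Xi=\sum_N\mu_i(N)\,[Y_N]\,(-\lambda)^{c-\codim\cD_N}\in CH^c(Y_i).
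\]
The class $\alpha\,\Xi$ has dimension at least $8-r\ge2$, and $\deg(\alpha\,\Xi)=(-1)^c\ell(\alpha)$.

Let $H$ be a hyperplane of $\cA_i$. Its normal bundle has class $-\lambda$. So a flat $F$ restricts on $H$ to $F\cap H$ if $F\not\subset H$, and to $(-\lambda)F$ if $F\subset H$. In the restriction of $\Xi$ to $H$, a flat $G\subset H$ therefore has coefficient
\[
\sum_{F\cap H=G}\mu_i(F),
\]
times a power of $-\lambda$. This sum is zero by Weisner's theorem. A class supported on $\cA_i$ is a sum of push-forwards from the quotients of the hyperplanes, so $\ell$ kills it by the projection formula.

By Proposition~\ref{prop:fam}, the class $z(T,\gamma)-P_{T,\gamma}(p_i)\lambda^r$ on $Y_i$ is supported on $\cA_i$. Apply $\ell$ and use \eqref{eq:SW}.
\end{proof}

\subsection{Expression of the generating series}

\begin{lemma}\label{lem:interp}
A symmetric sextic form in six variables that vanishes at $p_1,\dots,p_{11}$ is zero.
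\end{lemma}

\begin{proof}
On the hyperplane $\sum\xi_j=1$, define $f_k$ by
\[
\prod_j(1+\xi_jt)=(1+2t)(1-t)(1+f_2t^2+f_3t^3+\cdots).
\]
Give $f_k$ degree $k$. The eleven monomials of degree at most $6$ in $f_2,\dots,f_6$ form a basis of the symmetric sextic forms.

At $p_1,\dots,p_6$ we have $f_4=f_5=f_6=0$, and $(f_2,f_3)$ equals
\[
(-3,2),\quad(-7,6),\quad(-21,20),\quad(-12,16),\quad(-28,48),\quad(-48,128).
\]
Exactly three of these points lie on the line $4f_2+f_3+64=0$, and the other three are not collinear. It follows that the forms vanishing at $p_1,\dots,p_6$ are spanned by $f_4$, $f_2f_4$, $f_5$, $f_6$ and
\[
(f_2+21)(f_2+28)(f_2+48)+(4f_2+f_3+64)(3f_3-19f_2-438).
\]
Modulo $11$, the values of these five forms at $p_7,\dots,p_{11}$ are the rows of
\[
\begin{pmatrix}
7&2&8&6&10\\ 8&4&5&0&5\\ 4&4&2&6&4\\ 6&1&2&0&1\\ 2&5&10&2&6
\end{pmatrix}.
\]
The determinant is congruent to $1$.
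\end{proof}

So the numbers $t_i$ of Theorem~\ref{thm:main} exist and are unique.

\begin{theorem}\label{thm:formula}
Let $r\le6$. If $\sum s_if(p_i)=f(\frac16,\dots,\frac16)$ for all symmetric forms $f$ of degree $r$, then $\Theta_r=(-2)^r\sum s_i\vartheta_i$. In particular, $\Theta_r=(-2)^r\sum t_i\vartheta_i$.
\end{theorem}

\begin{proof}
Take $f=P_{T,\gamma}$, and combine \eqref{eq:diag} with Proposition~\ref{prop:eval}. The $t_i$ satisfy the hypothesis for every $r\le6$, as one sees by multiplying $f$ by $(\sum\xi_j)^{6-r}$.
\end{proof}

\subsection*{Some examples}
(1) The lattices $M_6$ and $M_8$ have rank $12$, so $\cA_6$ and $\cA_8$ are empty by Proposition~\ref{prop:fam}. Thus $\vartheta_6=\cE_{E_6^2}$ and $\vartheta_8=\cE_{A_{11}}$. The pair $(\sum\xi_j^2,\sum\xi_j^3)$ takes the values $(61,151)$, $(101,391)$, $(81,181)$ at $p_5,p_6,p_8$, and the value $(\frac16,\frac1{36})$ at $(\frac16,\dots,\frac16)$. Theorem~\ref{thm:formula} now gives the formulas for $\Theta_1$ and $\Theta_2$ in Theorem~\ref{thm:main}, and also
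\[
\Theta_3=\tfrac1{81}\bigl(215\,\cE_{E_6^2}+1541\,\cE_{A_{11}}-2404\,\vartheta_5\bigr).
\]

(2) Small coefficients of $\Theta_2$ are found most quickly from its Taylor expansion along the diagonal. Let $a(m_1,b,m_2)$ be the coefficient for two vectors of norms $2m_1,2m_2$ and inner product $b$, in fixed classes. Sum $a$, $ba$ and $(b^2-\frac2{11}m_1m_2)a$ over $b$. This gives modular forms of weights $11$, $12$ and $13$ in each of two variables, in which the exponent $\frac13$ does not occur. The first is $\Theta_1\otimes\Theta_1$. The other two are divisible by the cusp form $\Delta$ in each variable, so they are $0$ and $c\,(\Delta\theta_{A_2})^{\otimes2}$.

A general net contains $\int_{\PP^2\times\PP^5}(h+2H)^6(5h+3H)=1680$ cuspidal cubics, where $H$ is the hyperplane class of $\PP^5$. This gives $c=-33600/11$. The equations at $(m_1,m_2)=(1,\frac43)$ show that the cubics containing a plane through a node have degree $74592$.

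At $(\frac43,\frac43)$, with equal classes, the coefficients for $b=-\frac73,\frac53,\frac83$ are $0$, $74592$, $-6804$. The three equations then give $6743520$, $4245696$, $516600$ for $b=-\frac13,\frac23,-\frac43$. We divide by the numbers $2,2,6$ of ordered pairs of planes. The loci of cubics containing two planes that are disjoint, meet in a point, or meet in a line thus have degrees
\[
3371760,\qquad 2122848,\qquad 86100 .
\]

\section{Proof of Theorem 1}

Part (a) is Theorem~\ref{thm:formula} together with Example (1). For part (b) we count special points on a curve, and show that the count has a secondary term which no modular form can have.

For integers $m\ge1$ put $Z(m)=Z(m,0)$, and let $d(m)$ be its degree in $\PP^{55}$. Let $\nu_N(m)$ be the number of vectors of norm $2m$ in $N\cap\Lambda_0$. For a sequence $a$, write $a[s]=\sum_{m\ge1}a(m)e^{-2\pi ms}$. All asymptotics are for $s\to0^+$.

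Fix a neat normal subgroup $\Gamma'\subset\Gamma$ of finite index. For a curve $B$ mapping to $\Gamma'\backslash\cD$, let $n_B(m)$ count, with multiplicity, the isolated zeros on $B$ of the functions $(v,\omega)$, where $v\in\Lambda_0$ has norm $2m$.

\begin{lemma}\label{lem:count}
There is a constant $c_0>0$ such that $n_B[s]\sim c_0s^{-11}\int_B\Omega$ for every compact Riemann surface $B$, possibly with piecewise smooth boundary, with a nonconstant holomorphic map to $\Gamma'\backslash\cD$. Moreover $d[s]=2c_0s^{-11}+O(1)$.
\end{lemma}

\begin{proof}
It suffices to treat a closed disc mapping to $\cD$. For $v\in\Lambda_0\otimes\RR$, let $n(v)$ be the number of isolated zeros of $(v,\omega)$ on the disc. This function is bounded, homogeneous of degree $0$, and locally constant outside a closed null set. On its support, $(v,v)$ is bounded below by a positive definite form.

So $s^{11}n_B[s]$ is a Riemann sum, and it converges to $\int n(v)e^{-\pi(v,v)}dv$. This is the integral over the disc of the Gaussian average of the divisors $v^\perp$. That average is an invariant positive $(1,1)$-form on $\cD$, hence equals $c_0\Omega$.

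Applying this to a cover of a Lefschetz pencil gives $d[s]\sim2c_0s^{-11}$. The error term is $O(1)$ because $\Theta_1$ is modular.
\end{proof}

Write $\Lambda_0=K\oplus U^{\oplus2}$, where $K$ is the overlattice of $E_6^3$ with glue vector $(1,1,1)$. The roots of $K$ form the system $E_6^3$, and $K^\vee$ has no vector of norm $\frac23$. This splitting defines a one-dimensional cusp, which we call the cusp $K$.

\begin{lemma}\label{lem:branch}
Let $7\le r\le20$. There is a special lattice $N$ of rank $r-1$ with the following property. For a general $\PP^r$, the curve $C_N\cap\PP^r$ has a branch along which the period tends to a point of the cusp $K$ if $r\le19$, and to a point of $D_2$ if $r=20$.
\end{lemma}

\begin{proof}
For $r=20$, take a special lattice $N'$ of rank $20$ containing a vector of norm $\frac23$. Let $N\subset N'$ be a special lattice of rank $19$ containing no such vector. The curve $C_N\cap\PP^{20}$ dominates the image of $\cD_N$, so its completion passes through the image of the point $\cD_{N'}$.

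For $r\le19$, choose $N$ with $E_6\subset N\subset K^\vee$. By Lemma~\ref{lem:local}, a general member of $C_N$ has an $E_6$ point. The closure of the image of $\cD_N$ contains the cusp $K$.

We use \cite[Theorem 1.2]{La} and the matching of boundary components in the last section of that paper. Near a general point of the cusp $K$, the Baily--Borel compactification is isomorphic to the GIT quotient. That point corresponds to the closed orbit of $F=x_0x_1x_2+g(x_3,x_4,x_5)$, with $g$ a smooth plane cubic. Hence $F\in C_N$.

Consider the triples $(X,p,\Pi)$, where $X\in C_N$ has an $E_6$ point $p$ and $\Pi$ is the kernel of the Hessian at $p$. Let $I$ be a component of the closure of this set which maps onto $C_N$. On $I$, the cubic term restricts on $\Pi$ to a cube. Over $F$, the point $p$ is one of the three singular points and $\Pi$ is a flex line of $g$. So the fibre of $I$ over $F$ is finite and nonempty.

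The determinant of the Hessian on $T_p\PP^5/\Pi$ vanishes on this fibre, but not on all of $I$. Therefore $C_N$ contains an irreducible divisor through $F$ which consists of cubics with a point of corank at least three. Its general members are semistable, are not ADE, and lie over the cusp $K$. A general $\PP^r$ meets this divisor at such members.
\end{proof}

In the next lemma, weights and multiplicities are rational; we mean that some power is a modular form in the usual sense. Let $D=Z(\frac13,\gamma)$ with $\gamma\ne0$.

\begin{lemma}\label{lem:Psi}
For each $m\ge1$ there is a holomorphic modular form $\Psi_m$ on $\cD$ of weight $\frac12d(m)+O(m^{11/2})$ with divisor $Z(m)+a_mZ(1)+b_mD$, where $a_m,b_m\ge0$ are $O(m^{11/2})$. Its Fourier--Jacobi expansion at the cusp $K$ starts in index at least $m\,\nu_K(m)/9$.
\end{lemma}

\begin{proof}
The classes $\lambda$ and $D$ are a basis of the rational Picard group \cite[Proposition 1]{LZ}. So $Z(m)+e_mD\sim\frac12d(m)\lambda$ for some $e_m$. By Borcherds' theorem \cite{Bo}, the $e_m$ are coefficients of a vector-valued cusp form of weight $11$. Hence $e_m=O(m^{11/2})$. Pairing this form with $\theta_{E_6}$ gives a cusp form of weight $14$ and level one, which is zero. Since $e_{1/3}=-1$, this gives $e_1=54$. We may thus take $a_m=|e_m|$ and $b_m=e_m+54|e_m|$.

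Use the coordinates $(\tau,\zeta,\sigma)\in\HH\times K_\CC\times\CC$ at the cusp, and let $\psi(\tau,\zeta)e^{2\pi ik\sigma}$ be the first nonzero term of $\Psi_m$. For general $\tau$, the function $\psi$ is a theta function in $\zeta$ with Hermitian form $k(\zeta,\bar\zeta)/\operatorname{Im}\tau$.

The divisor $Z(m)$ contains $(v,\zeta)\in\ZZ\tau+\ZZ$ for each $v\in K$ of norm $2m$. So $\psi$ is divisible by the product over these $v$ of the odd Jacobi theta function of $(v,\zeta)$. The quotient has a semipositive Hermitian form. Taking traces gives $18k\ge2m\,\nu_K(m)$. (Compare the boundary multiplicities of \cite{BZ}.)
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}(b).}
Take $N$ as in Lemma~\ref{lem:branch}, and let $T_0=T(v)$ for a basis $v$ of $N\cap\Lambda_0$. Let $n(m)$ be the sum of the $\fe_0$-coefficients of $\Theta_r$ over the positive definite $T$ with diagonal blocks $T_0$ and $m$.

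Choose a very general $\PP^r$, and pull $Z(T_0,0)$ back to the $\Gamma'$-cover of $\PP^r\cap\cU$. After dividing by the degree of the cover and normalizing, we get a finite sum $\sum w_jB_j$ of smooth curves, with $w_j>0$. The generic Hodge lattice $N_j$ on $B_j$ has rank $r-1$. By \S2.2 and Bertini's theorem,
\[
n(m)=\sum_jw_j\,n_{B_j}(m).
\]
Let $\ell_j=\int_{B_j}\Omega$, which is the degree of $\lambda$ on the completion $\overline B_j$. Put $\ell=\sum w_j\ell_j>0$. Exhausting each $B_j$ by compact subsets, we get from Lemma~\ref{lem:count}
\begin{equation}\label{eq:lower}
\liminf s^{11}n[s]\ge c_0\ell .
\end{equation}

For an upper bound, divide $\Psi_m$ by the linear forms $(v,\omega)$ with $v\in N_j$ that occur in its divisor, and restrict to $\cD_{N_j}$. The result $\Psi_{m,j}$ is a modular form of weight $\frac12d(m)+\nu_{N_j}(m)+O(m^{11/2})$. It is holomorphic, also at the cusps, because it is a normal derivative of $\Psi_m$. It is not identically zero on $B_j$, and it vanishes on $v^\perp$ for every $v\in\Lambda_0\setminus N_j$ of norm $2m$. Counting its zeros on $\overline B_j$ gives
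\begin{equation}\label{eq:zeros}
n_{B_j}(m)+\sum_{b\in\overline B_j\setminus B_j}\ord_b\Psi_{m,j}\le
\ell_j\Bigl(\tfrac12d(m)+\nu_{N_j}(m)+O(m^{11/2})\Bigr).
\end{equation}

Let $b\in\overline B_j\setminus B_j$ lie over the branch of Lemma~\ref{lem:branch}, with $N_j=N$.

If $r\le19$, then $N$ is orthogonal to the isotropic plane of the cusp, so the linear forms that we divided by do not involve $\sigma$. By Lemma~\ref{lem:Psi}, $\ord_b\Psi_{m,j}$ is at least a fixed positive multiple of $m\,\nu_K(m)$, and $K$ has rank $18$.

If $r=20$, then $\ord_b\Psi_{m,j}\ge\nu_{N'}(m)-\nu_N(m)$, where $N'$ has rank $20$ and $N$ has rank $19$.

In both cases, $\sum_m\ord_b(\Psi_{m,j})e^{-2\pi ms}$ is at least a positive multiple of $s^{-10}$ for small $s$. The last two terms on the right of \eqref{eq:zeros} contribute $O(s^{-19/2})$. So there is $c_1>0$ such that, for small $s$,
\begin{equation}\label{eq:upper}
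n[s]\le c_0\ell\,s^{-11}-c_1s^{-10}.
\end{equation}

Now suppose that a Siegel modular form of weight $k$ has the same positive definite coefficients as the $\fe_0$-component of $\Theta_r$. Restrict it to $\HH_{r-1}\times\HH$ and take the coefficient of $q^{T_0}$. This is an elliptic modular form $G$ of weight $k$ for a congruence subgroup.

The singular matrices $T$ with upper block $T_0$ are parametrized by their off-diagonal column, which runs over a lattice of rank $r-1$. The corresponding coefficients are periodic in this column, by invariance under unipotent elements of the congruence subgroup. In particular they are bounded. Hence
\[
G(is)=n[s]+O(s^{-19/2}).
\]
On the other hand, the expansion of $G$ at the cusp $0$ gives $G(is)=Cs^{-k}+O(e^{-\varepsilon/s})$ for some $C$ and some $\varepsilon>0$. By \eqref{eq:lower} and \eqref{eq:upper}, we must have $k=11$ and $C=c_0\ell$. Then $n[s]=c_0\ell\,s^{-11}+O(s^{-19/2})$, which contradicts \eqref{eq:upper}. \qed

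\end{document}
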